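\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Exact Degeneracy of the Lowest Entanglement Level\\ of the Su-Schrieffer-Heeger-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the lowest entanglement level of the half-filled Su-Schrieffer-Heeger-Hubbard model, for every interaction $U$ and every nonzero dimerization. For a long block of a ring, its degeneracy is exactly $1$ in the trivial phase. In the topological phase it is exactly $16$ at $U=0$ and exactly $4$ at every $U\neq0$. An entanglement gap, uniform in the system size, separates this level from all others. On a finite interacting ring the four levels are never all equal: a singlet lies below a triplet by an exponentially small amount. The results persist under any bond disorder that preserves the alternation of strong and weak bonds.
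\end{abstract}
\maketitle

\emph{Introduction.}---
A topological phase can be recognized from its edge states or from its bulk wave function. The entanglement spectrum (ES) connects the two \cite{LiHaldane}. It consists of the levels $-\ln\lambda_k$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of a reduced density matrix. For free fermions, edge modes produce degeneracies of the ES \cite{RyuHatsugai,Fidkowski}. With interactions, symmetries can still enforce degeneracies \cite{Pollmann,Turner}. Symmetry gives only a lower bound on the degeneracy, however. It does not say which multiplet is lowest or whether several coincide. An energy gap does not decide this either, since the ES can change qualitatively inside a gapped phase \cite{Chandran}.

The Su-Schrieffer-Heeger-Hubbard (SSHH) chain is a standard test case \cite{Manmana,Yoshida,Wang}. Ye, Mu and Fan \cite{Ye} proposed a phase diagram in which the lowest entanglement level of a ring has degeneracy $1$, $16$ or $4$. Its two four-fold regions differ in their particle numbers. For $U\ne0$ their evidence was the diagonalization of rings of up to $16$ sites. Later matrix product state calculations find the corresponding doublet at a single cut \cite{Cha}. Rigorous work provides a $\mathbb Z_2$ index when an energy gap is assumed \cite{Tasaki}, and stability of the energy gap at weak coupling \cite{Hastings}. Neither determines the lowest entanglement level.

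In this Letter we prove the phase diagram of Ref.~\cite{Ye} at all couplings, with a size-independent entanglement gap and without translation invariance. We first obtain an analogue of Lieb's theorem \cite{Lieb} for the ES of a finite system. The main step is then a form of strict spin-reflection positivity that survives the thermodynamic limit.

\emph{The Model.}---
On a ring with an even number $L$ of sites, let
\begin{equation}
H=-\sum_{j=1}^L t_jK_j+U\sum_{j=1}^LV_j,\qquad
K_j=\sum_\sigma c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm H.c.},\qquad
V_j=(n_{j\up}-\tfrac12)(n_{j\dn}-\tfrac12),
\end{equation}
with real $t_j$. The bonds are alternately called strong and weak. We fix $0<\kappa<1$ and assume
\begin{equation}\label{alt}
|U|\le1/\kappa,\qquad |t_{\rm w}|+\kappa\le|t_{\rm s}|\le1
\end{equation}
for every weak bond w adjacent to a strong bond s. An \emph{open chain} is a ring with one weak bond deleted, labelled so that $t_L=0$. For the uniform bounds on the ES we also assume
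\begin{equation}\label{nondeg}
|t_j|\ge\kappa\ \text{ on all undeleted bonds},\qquad U=0\ \text{ or }\ |U|\ge\kappa .
\end{equation}
The model of Ref.~\cite{Ye} has $t_j=t+\delta t$ for odd $j$ and $t_j=t-\delta t$ for even $j$. After rescaling the energy, it satisfies both conditions with some $\kappa$, for any $U$ and any $0<|\delta t|<t$. Positive constants $c,C$ depend only on $\kappa$ unless stated otherwise.

Put $\varepsilon_j=(-1)^j$. Each term of $H$ commutes with the spin $\mathbf S$ and with the pseudospin $\boldsymbol\eta$, defined by $\eta^+=\sum_j\varepsilon_jc^\dagger_{j\up}c^\dagger_{j\dn}$ and $\eta^z=\frac12\sum_j(n_j-1)$ \cite{YangZhang}. We label the multiplets of this SO(4) symmetry by $(S,\eta)$. The map $c_{j\dn}\to\varepsilon_jc_{j\dn}^\dagger$ reverses $U$, exchanges $\mathbf S$ and $\boldsymbol\eta$, and preserves the ES. It therefore suffices to treat $U\ge0$.

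The ground state $\Psi$, of energy $E$, is unique, half filled and an SO(4) singlet, as recalled below. Write $\hat H=H-E$. We study the reduced density matrix $\rho$ of $A=\{1,\dots,\ell\}$, whose complement is $B$. It commutes with the SO(4) generators of $A$. In an open chain the cut bond is weak for even $\ell$ and strong for odd $\ell$.

We need two auxiliary facts. The first is proved in the Appendix, independently of our results on the ES.

\begin{lemma}\label{gap}
Assume \eqref{alt}, and that $L\ge4/\kappa^3$ or some $t_j=0$. In the sector $N_\up=N_\dn=L/2$, the gap above the ground state is at least $\Delta_0(\kappa)>0$.
\end{lemma}

\begin{lemma}\label{delete}
Under the same assumptions, let $\Psi'$ be the ground state after a weak bond is deleted. For every $R\ge1$ there is an even, SO(4)-invariant unitary $u$, supported within distance $R$ of that bond, with $\|\Psi-u\Psi'\|\le Ce^{-cR}$.
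\end{lemma}

\begin{proof}
We use quasi-adiabatic continuation \cite{HastingsWen}. Multiply the bond by $s\in[0,1]$. Lemma~\ref{gap} holds along this path, and the real normalized ground state obeys $\partial_s\Psi=-\hat H^{-1}(\partial_sH)\Psi$, where $\hat H^{-1}\Psi:=0$. Define
\[
\mathcal D=\tfrac12\int dt\,{\rm sgn}(t)\,{\rm erfc}\big(|t|/\sqrt{2R}\big)\,e^{iHt}(\partial_sH)e^{-iHt}.
\]
Then $i\mathcal D\Psi=(1-e^{-R\hat H^2/2})\partial_s\Psi=\partial_s\Psi+O(e^{-cR})$. In the time evolution, keep only the terms of $H$ within distance $R$ of the bond. This changes $\mathcal D$ by $O(e^{-cR})$, by the Lieb-Robinson bound \cite{HastingsKoma} for $|t|\le cR$ and by the Gaussian tail for larger $|t|$. The truncated Hermitian operator generates $u$.
\end{proof}

Apply this to an open chain. If the cut bond is weak, delete it. If it is strong, delete the adjacent weak bonds, and prepare the isolated dimer from $|\!\up,\dn\rangle$ by a two-site unitary. In both cases
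\begin{equation}\label{split}
\Psi=u\,(\Psi_A\otimes\Psi_B)+O(e^{-cR}).
\end{equation}
Here $\Psi_A,\Psi_B$ are unit vectors with definite $N_\up,N_\dn$. The unitary $u$ conserves $N_\up,N_\dn$ and acts on at most $R$ sites on each side of the cut. The first term has Schmidt rank at most $16^R$. Choosing $R$ so that the error is below $1/2$ gives
\begin{equation}\label{top}
\lambda_1\ge c\qquad\text{for every cut of an open chain.}
\end{equation}

\emph{The free-particle case.}---
Let $U=0$, and let $h$ be the hopping matrix of one spin species. Let $J$ exchange the two sites of each strong bond, with signs chosen so that the diagonal entries of $Jh$ are $|t_{\rm s}|$. By \eqref{alt}, each diagonal entry exceeds the modulus of the remaining entry in its row, and of that in its column, by at least $\kappa$. Hence $\re\langle v,Jhv\rangle\ge\kappa\|v\|^2$, and
\begin{equation}\label{free}
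\kappa\le|h|\le2 .
\end{equation}
The ground state is thus unique, with correlation matrix $G=(1-{\rm sgn}\,h)/2$. The matrix $\rho$ is a product over independent modes, whose occupation probabilities $f$ are the eigenvalues of $G$ restricted to $A$ \cite{Peschel}.

Consider an open chain, and let $M$ be the restriction of ${\rm sgn}\,h$ to $A$. If $v$ is supported on the sites $\ell-1,\ell-3,\dots$, then $hv$ is supported in $A$. Therefore
\[
2\|Mv\|\,\|v\|\ge\langle Mv,hv\rangle=\langle v,|h|v\rangle\ge\kappa\|v\|^2 .
\]
These vectors form a space of dimension $\lfloor\ell/2\rfloor$, and $M$ connects only opposite sublattices. So $2\lfloor\ell/2\rfloor$ modes have $|f-\frac12|\ge\kappa/4$, half of them on each side of $\frac12$. For odd $\ell$ the remaining mode has $f=\frac12$.

Now include both spins. At a weak cut, $\lambda_1$ is simple. At a strong cut it has four eigenvectors, with $N_A=\ell-1,\ell,\ell,\ell+1$, which form $(\frac12,0)\oplus(0,\frac12)$. Every other eigenvalue is at most $\lambda_1(2-\kappa)/(2+\kappa)$.

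\emph{Interacting-particle case.}---
Let $U>0$. Following Lieb \cite{Lieb}, we write a state as a matrix $Y$ on the Fock space of spinless fermions $a_j$. Rows label configurations of up electrons, and columns label configurations of down holes. The inner product is $\langle Y,Y'\rangle=\Tr Y^\dagger Y'$, and
\begin{equation}\label{lieb}
H(Y)=kY+Yk-\frac U4\sum_jp_jYp_j,\qquad
k=-\sum_jt_j(a_j^\dagger a_{j+1}+{\rm H.c.}),\quad p_j=2a_j^\dagger a_j-1 .
\end{equation}
By the Trotter formula, $e^{-\theta H}$ preserves positive semidefinite matrices for $\theta\ge0$. We say that a matrix has \emph{weight} $(n,m)$ if its rows have $n$ particles and its columns have $m$. On $\ell$ sites this means $S^z=(n+m-\ell)/2$ and $\eta^z=(n-m)/2$.

For a connected chain or even ring, Lieb proved the following. The lowest state of weight $(n,n)$ is unique and is positive definite on the $n$-particle space. The half-filled ground state is a single spin multiplet, with $S=0$ for an even number of sites and $S=\frac12$ for an odd number.

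With $|Y|=(Y^\dagger Y)^{1/2}$, the singular value decomposition also gives $2\langle Y,HY\rangle\ge\langle|Y|,H|Y|\rangle+\langle|Y^\dagger|,H|Y^\dagger|\rangle$. A ground state of weight $(n,m)$ thus yields ground states of weights $(n,n)$ and $(m,m)$. For even $L$ this forces $n=m=L/2$. So $\Psi$ is unique in the whole Fock space and is an SO(4) singlet. We denote its matrix by $W\ge0$.

The spinless Fock space factorizes between $A$ and $B$. Since $\rho$ conserves both particle numbers, it is the ordinary partial trace of $|W\rangle\langle W|$ in this factorization. Let $X$ be a unit matrix on $A$, of definite weight, with $s^2=\langle X,\rho X\rangle>0$. Define the unit matrices
\begin{equation}\label{Y}
X'=s^{-1}\langle X|W\rangle\ \text{ on }B,\qquad Y=X\otimes X' ,
\end{equation}
where $\langle X|W\rangle$ is a partial inner product. Then $Y$ has weight $(L/2,L/2)$ and $\langle Y,W\rangle=s$. Write $Y=w|Y|$ with $w$ unitary, and put
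\begin{equation}\label{D}
D=|Y|+|Y^\dagger|-Y-Y^\dagger=(1-w)|Y|(1-w)^\dagger\ge0 .
\end{equation}
Both $|Y|$ and $|Y^\dagger|$ are unit product vectors, so their overlaps with $W$ are at most $\sqrt{\lambda_1}$. Consequently
\begin{equation}\label{defect}
0\le\langle D,W\rangle\le2(\sqrt{\lambda_1}-s).
\end{equation}

Call a nonzero matrix $X$ of definite weight \emph{isotropic} if $\Tr X^2=0$. We will use the following observation twice.

\medskip\noindent
$(*)$ A nonzero SO(4)-invariant space of matrices on $A$ that contains no isotropic matrix is a single multiplet $(S,0)$.
\medskip

\noindent
Indeed, every matrix of weight $(n,m)$ with $n\ne m$ is isotropic, so $\eta=0$. A quadratic form on a two-dimensional complex space has a nontrivial zero, so each weight occurs at most once. Finally, every multiplet with $\eta=0$ contains the weight $n=m=\lceil\ell/2\rceil$.

\begin{theorem}\label{finite}
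Let $U>0$. Take any connected chain or ring of even length $L$, with arbitrary real hoppings, and $1\le\ell<L$. The eigenspace of $\lambda_1$ is one multiplet: $(0,0)$ for even $\ell$ and $(\frac12,0)$ for odd $\ell$. It has nonzero overlap with the ground multiplet of the isolated chain $A$.
\end{theorem}

\begin{proof}
The argument is of Perron-Frobenius type, as for positive maps \cite{Evans}. If $X$ lies in this eigenspace, \eqref{defect} gives $\langle D,W\rangle=0$. Since $W$ is positive definite on the $L/2$-particle space, $D=0$. Hence $Y=|Y|$, and $X\ge0$ up to a phase. In particular $X$ is not isotropic, and $(*)$ applies. The member $X\ge0$ with $n=m=\lceil\ell/2\rceil$ has positive overlap with the positive definite ground state of the chain $A$ of that weight. The two therefore have the same spin.
\end{proof}

Theorem~\ref{finite} does not determine the limiting degeneracy, because other eigenvalues can approach $\lambda_1$ as the system grows. On a topological ring they do. We need a substitute for the positive definiteness of $W$ that is uniform in $L$.

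Consider any sequence of open chains obeying \eqref{alt} and \eqref{nondeg}, with $U\ge\kappa$. We suppress the sequence index. Call a sequence of matrices $D\ge0$ \emph{null} if $\Tr D^2$ is bounded and $\langle D,W\rangle\to0$. Call a sequence of operators $O$ on the spinless Fock space \emph{local} if they conserve particle number, have bounded norm, and are supported in intervals of bounded length.

\begin{lemma}\label{null}
If $D$ is null and $O$ is local, then $\langle D,OWO^\dagger\rangle\to0$.
\end{lemma}

\begin{proof}
The self-adjoint contraction $e^{-\theta\hat H}$ preserves positivity and fixes $W$, so it preserves null sequences. We show that $D\mapsto p_jDp_j$ does too. Let $H'$ be $\hat H$ with the $j$th interaction term of \eqref{lieb} omitted. Its semigroup preserves positivity, $H'\ge-U/4$, and $\|H'(p_jWp_j)\|\le C$. Duhamel's formula reads
\[
W=e^{-\theta H'}W+\frac U4\int_0^\theta e^{-xH'}(p_jWp_j)\,dx .
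\]
For $0<\theta\le1$ it implies
\[
\langle D,W\rangle\ge\frac{U\theta}4\Big(\langle D,p_jWp_j\rangle-C\theta\sqrt{\Tr D^2}\Big).
\]
Take the limit along the sequence, using $U\ge\kappa$, and then let $\theta\to0$. This shows that $p_jDp_j$ is null. For $\Pi=(1\pm p_j)/2$ we have $0\le\Pi D\Pi\le(D+p_jDp_j)/2$, so $\Pi D\Pi$ is null as well.

Call a local $O$ good if the conclusion holds for all null $D$. The identity is good. Bounded linear combinations of good operators are good, because $(O+O')W(O+O')^\dagger\le2OWO^\dagger+2O'WO'^\dagger$. If $O$ is good, so is $p_jO$.

Next let $b=a_{j+1}^\dagger a_j$ or its adjoint, and let $\Pi=b^\dagger b$ and $\Pi'=bb^\dagger$. These are products of occupation projectors, with $\Pi'\Pi=0$ and $\Pi'k\Pi=-t_jb$. Taylor's formula gives
\[
\Pi'\big[e^{-\theta\hat H}(\Pi OWO^\dagger\Pi)\big]\Pi'
=\theta^2t_j^2\;bOWO^\dagger b^\dagger+O(\theta^3),
\]
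since a nonzero term needs a factor $k$ on each side. The remainder is uniform along the sequence. Indeed $\hat H\ge0$ and $\hat HW=0$, so the remainder is bounded by a triple commutator of $H$ with an operator of bounded support.

If $O$ is good, the overlap of the left side with $D$ tends to zero, because $\Pi[e^{-\theta\hat H}(\Pi'D\Pi')]\Pi$ is null. Divide by $\theta^2t_j^2\ge\theta^2\kappa^2$ and let $\theta\to0$. Thus $bO$ is good. Finitely many monomials in the $p_j$ and $b$ span the number-conserving operators of an interval, which completes the proof.
\end{proof}

\begin{theorem}\label{cut}
There is $g=g(\kappa)>0$ with the following property. For every cut of every open chain obeying \eqref{alt} and \eqref{nondeg}, the eigenspace of $\lambda_1$ is
\begin{equation}\label{rep}
\mathcal R=\begin{cases}
(0,0)&\text{weak cut, any }U,\\
(\frac12,0)&\text{strong cut, }U>0,\\
(0,\frac12)&\text{strong cut, }U<0,\\
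(\frac12,0)\oplus(0,\frac12)&\text{strong cut, }U=0,
\end{cases}
\end{equation}
and all other eigenvalues are at most $(1-g)\lambda_1$.
\end{theorem}

\begin{proof}
Only $U\ge\kappa$ remains to be treated. It suffices to find $g$ such that every isotropic unit $X$ has $\langle X,\rho X\rangle\le(1-g)\lambda_1$. Then $(*)$ applies to the spectral subspace above $(1-g)\lambda_1$, and Theorem~\ref{finite} identifies the multiplet.

Suppose there is no such $g$. Then there is a sequence of chains, cuts and isotropic unit matrices $X$ with $\lambda_1-s^2\to0$. Define $Y$ and $D$ by \eqref{Y} and \eqref{D}. By \eqref{defect}, $D$ is null. For local $O,O'$, the Cauchy-Schwarz inequality and Lemma~\ref{null} give
\[
\big|\Tr[(1-w)|Y|\,OWO'^\dagger]\big|^2\le\langle D,O'WO'^\dagger\rangle\,\langle|Y|,OWO^\dagger\rangle\to0 .
\]
Here $(1-w)|Y|=|Y|-Y$. Taking adjoints gives the same limit for $|Y|-Y^\dagger$. Subtracting,
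\begin{equation}\label{orth}
\langle Y-Y^\dagger,OWO'^\dagger\rangle\to0 .
\end{equation}

We now approximate $Y$ itself by such test vectors. Fix $R$ in \eqref{split}, and set
\[
O_A=\langle X'|u|\Psi_B\rangle,\qquad O_B=\langle X|u|\Psi_A\rangle .
\]
These partial matrix elements are contractions acting on the $R$ sites next to the cut, in $A$ and in $B$ respectively. By \eqref{split} and \eqref{Y}, $sX'=O_B\Psi_B+O(e^{-cR})$. The vector $\langle X'|W\rangle$ has norm at most $\sqrt{\lambda_1}$ and overlap $s$ with $X$, so it lies within $(\lambda_1-s^2)^{1/2}$ of $sX$. Hence $sX=O_A\Psi_A+O(e^{-cR})+o(1)$. By \eqref{top}, $s\ge c$ eventually, and so
\[
Y=s^{-2}(O_A\otimes O_B)\,u^\dagger\,W+O(e^{-cR})+o(1).
\]
The operator $O_A\otimes O_B$ conserves both particle numbers, since $X\otimes X'$ and $\Psi_A\otimes\Psi_B$ have the same weight. Expanding in matrix units of the window, the first term is therefore a sum of boundedly many vectors $OWO'^\dagger$ with $O,O'$ local. Now \eqref{orth} gives
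\[
\limsup|\langle Y-Y^\dagger,Y\rangle|\le Ce^{-cR}.
\]
But $\langle Y-Y^\dagger,Y\rangle=1-\Tr X^2\,\Tr X'^2=1$. For large $R$ this is a contradiction.
\end{proof}

We return to the ring, with $r=\min(\ell,L-\ell)$. Delete a weak bond nearest the middle of $A$ and one nearest the middle of $B$. This leaves two open chains, each containing one cut. Let $\rho_1,\rho_2$ be the reduced density matrices of their parts in $A$, and let $\mathcal R_1,\mathcal R_2$ be given by \eqref{rep}.

\begin{theorem}\label{ring}
For a ring obeying \eqref{alt} and \eqref{nondeg} with $r\ge r_0(\kappa)$, there is an SO(4)-invariant unitary $u_A$ on $A$ such that
\begin{equation}\label{factor}
\|\rho-u_A(\rho_1\otimes\rho_2)u_A^\dagger\|_1\le Ce^{-cr}.
\end{equation}
The $d=\dim\mathcal R_1\dim\mathcal R_2$ largest eigenvalues of $\rho$ carry the representation $\mathcal R_1\otimes\mathcal R_2$, and
\[
\lambda_d\ge c,\qquad\lambda_1-\lambda_d\le Ce^{-cr},\qquad\lambda_{d+1}\le(1-g/2)\lambda_d .
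\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{delete} to the two bonds with $R=\lfloor r/4\rfloor$. One unitary is supported in $A$ and the other in $B$. Tracing over $B$ gives \eqref{factor}. Both matrices in \eqref{factor} are SO(4) invariant, so by Weyl's inequality their eigenvalues agree to $O(e^{-cr})$ in each symmetry sector. Theorem~\ref{cut} and \eqref{top} give the rest.
\end{proof}

Table~\ref{tab} lists the resulting phase diagram. Its first four rows are the four regions proposed in Ref.~\cite{Ye}.

\begin{table}[h]
\caption{\label{tab}Limiting degeneracy $d$ of the lowest entanglement level of a ring, and its distribution over the particle number $N_A$. The signs of $\delta t$ refer to the clean model with even $\ell$.}
\begin{tabular}{llc|ccccc}
\hline\hline
cut bonds&interaction&\ $d$\ \ &\ $N_A=\ell-2$\ &\ $\ell-1$\ &\ $\ell$\ &\ $\ell+1$\ &\ $\ell+2$\\
\hline
both weak ($\delta t>0$)&any $U$&1&0&0&1&0&0\\
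both strong ($\delta t<0$)\ \ &$U=0$&16&1&4&6&4&1\\
&$U>0$&4&0&0&4&0&0\\
&$U<0$&4&1&0&2&0&1\\
one of each ($\ell$ odd)&$U=0$&4&0&1&2&1&0\\
&$U>0$&2&0&0&2&0&0\\
&$U<0$&2&0&1&0&1&0\\
\hline\hline
\end{tabular}
\end{table}

\emph{Robustness and physical interpretation.}---
The constants in Theorem~\ref{ring} depend on neither $L$, nor $\ell/L$, nor the individual hoppings. The table thus holds for every realization of bond disorder compatible with \eqref{alt} and \eqref{nondeg}. The lower bound on $|U|$ cannot be dropped from the uniform estimate, because at fixed size the ES is continuous at $U=0$.

Equation \eqref{factor} is a rigorous form of the boundary locality of the ES discussed in Ref.~\cite{Alba}. Each strong cut supplies one edge degree of freedom. It is a spin for $U>0$, a pseudospin (a pair that is present or absent) for $U<0$, and either of the two for $U=0$. By Theorem~\ref{finite}, for $U\neq0$ the lowest entanglement multiplet has the quantum numbers of the ground state of the physically isolated block. The spin and pseudospin doublets exchange the lowest position at $U=0$ and nowhere else. The energy gap stays open at this crossing.

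For two strong cuts and $U\ne0$, the four leading states are a singlet and a triplet of spin or pseudospin. Theorems~\ref{finite} and \ref{ring} together give
\[
0<\lambda_1-\lambda_2\le Ce^{-cr},\qquad\lambda_2=\lambda_3=\lambda_4 .
\]
The four-fold degeneracy seen on finite rings is therefore approximate, and it becomes exact only as $r\to\infty$.

\emph{Conclusion.}---
We have determined the degeneracy and quantum numbers of the lowest entanglement level of the dimerized Hubbard chain at half filling, for all interactions and with bond disorder. This level remains isolated in the thermodynamic limit. For $U\ne0$ the bound $g$ comes from a limiting argument and is not explicit. At $\delta t=0$ only the finite-size Theorem~\ref{finite} applies.

\section*{Appendix: proof of Lemma~\ref{gap}}

For $U=0$ use \eqref{free}. Let $U>0$. By continuity of eigenvalues we may assume that all bonds, except possibly $t_L$, are nonzero. Take $\Psi$ real in the occupation basis. For $\alpha=(j,\sigma)$ with $\sigma=\pm1$, define
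\[
\Lambda_\alpha=\varepsilon_j\sigma,\qquad Z_\alpha=\Lambda_\alpha(n_\alpha-\tfrac12),\qquad
\mathbf m_j=\varepsilon_j\mathbf S_j,\qquad m^z=\sum_jm_j^z .
\]
Then $m_j^z=(Z_{j\up}+Z_{j\dn})/2$, $V_j=-Z_{j\up}Z_{j\dn}$ and $\langle Z_\alpha\rangle=0$.

\emph{1. A Lee-Yang property.}---
We need a version with general sources of the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi \cite{Rayudu}, whose proof uses the same indefinite form. For one-particle matrices $P_k\ge0$, put $B_k=c^\dagger\Lambda P_kc-\frac12\Tr\Lambda P_k$. For $\tau_k\ge0$ let
\[
F(z)=\langle\Psi|e^{z_1B_1}e^{-\tau_1\hat H}e^{z_2B_2}\cdots e^{z_qB_q}|\Psi\rangle .
\]
We claim that, when all $\re z_k>0$,
\begin{equation}\label{LY}
F\ne0,\qquad\text{and}\qquad\re\partial_k\ln F\ge0\ \text{ if }B_k\text{ is one of the }Z_\alpha .
\end{equation}

Replace $|\Psi\rangle\langle\Psi|$ by $e^{-\beta\hat H}$ in a trace, and apply the Trotter formula. At first, replace the interaction factor of each time slice by $\prod_\alpha\zeta_\alpha^{1/2-Z_\alpha}$, with independent variables $0<|\zeta_\alpha|<1$ in each slice. The trace is then a nonzero multiple of $\det(1+T)$, where $T$ is a product of one-particle matrices.

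Each factor $T'$ obeys $T'^\dagger\Lambda T'\ge\Lambda$. For $e^{-\theta h}$ equality holds, as $\Lambda h=-h\Lambda$. For $T'=e^{xz\Lambda P}$, the $x$-derivative of $T'^\dagger\Lambda T'$ is $2(\re z)T'^\dagger PT'\ge0$. For the $\zeta$ factors the inequality is strict. Hence $T^\dagger\Lambda T>\Lambda$, so $-1$ is not an eigenvalue of $T$ and the trace is nonzero. Hurwitz's theorem extends this to vanishing $\zeta$'s, because at $z=\zeta=0$ the trace is a product of diagonal elements of positive definite matrices.

Now insert the interaction factors one at a time. Up to a constant, $e^{\theta UZ_{j\up}Z_{j\dn}}$ multiplies the two linear terms of $f=f_{00}+f_{10}\zeta+f_{01}\zeta'+f_{11}\zeta\zeta'$ by $a=e^{-\theta U/2}<1$. Here $\zeta,\zeta'$ are the variables of that site and slice. If $f$ has no zero in the open bidisc, then $f(x\zeta,x\zeta')=f_{00}(1+\gamma x)(1+\gamma'x)$ with $|\gamma|,|\gamma'|<1$. The new value is $f_{00}[1+a\gamma+\gamma'(a+\gamma)]$, which is nonzero because $|1+a\gamma|>|a+\gamma|$.

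Let $\zeta\to1$, take the Trotter limit, and let $\beta\to\infty$. Hurwitz's theorem and $F(0)=1$ give $F\ne0$. If $B_k=Z_\alpha$, then $F=e^{z_k/2}F_++e^{-z_k/2}F_-$. Since $F_+(0)=\frac12$, Hurwitz's theorem shows that $F_+$ has no zeros either. Hence $|F_-|\le|F_+|$, which gives the second part of \eqref{LY}. Replacing $\Lambda$ by $-\Lambda$ gives the opposite inequality when all $\re z_k<0$.

\emph{2. Correlation inequalities.}---
Take $\Phi=e^{-\tau\hat H}Z_\alpha\Psi$, and let the first source in \eqref{LY} tend to zero. For any two sources $B,B'$ of the above form,
\begin{equation}\label{herg}
\re\frac{\langle\Phi|e^{zB}e^{z'B'}|\Psi\rangle}{\langle\Psi|e^{zB}e^{z'B'}|\Psi\rangle}\ge0\qquad(\re z,\re z'>0).
\end{equation}
This extends to nonnegative combinations of such $\Phi$ and to their limits. At first order it gives $\langle\Phi|B|\Psi\rangle\ge0$. In particular
\[
\langle Z_\alpha e^{-\tau\hat H}Z_{\alpha'}\rangle\ge0,\qquad
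\Gamma_{ik}:=\langle m_i^zm_k^z\rangle\ge0,\qquad
\phi_j:=\langle\Phi|m_j^z|\Psi\rangle\ge0 .
\]
Let $I_j=\frac i2(c_{j+1}^\dagger\sigma^zc_j-c_j^\dagger\sigma^zc_{j+1})$ be the spin current. The choice $P=\frac12|e_j\pm e_{j+1}\rangle\langle e_j\pm e_{j+1}|\otimes1$ gives $B=m_j^z+m_{j+1}^z\pm i\varepsilon_jI_j$. Hence
\begin{equation}\label{current}
|\langle\Phi|I_j|\Psi\rangle|\le\phi_j+\phi_{j+1}.
\end{equation}

Next let $\Phi=e^{-\tau\hat H}m^z\Psi$ and $i\ne k$. Choose $P=(1-\sigma^y)/2$ at site $i$ and $P'=(1+\sigma^x)/2$ at site $k$. Then $B=m_i^z+im_i^x$ and $B'=m_k^z+im_k^y$, and both square to zero. Write $\langle\Phi|m_i^xm_k^y|\Psi\rangle=i\omega$, with $\omega$ real. By rotation invariance, the ratio in \eqref{herg} equals
\[
\frac{\phi_iz+\phi_kz'-i\omega zz'}{1+\Gamma_{ik}zz'} .
\]
Taking $z>0$ and $z'\to iy$ gives $\phi_i+\omega y+\phi_k\Gamma_{ik}y^2\ge0$ for all real $y$. Therefore
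\begin{equation}\label{three}
|\langle\Phi|(\mathbf S_i\times\mathbf S_k)^z|\Psi\rangle|=2|\omega|\le4\sqrt{\phi_i\phi_k\Gamma_{ik}} .
\end{equation}

\emph{3. The lowest excitation.}---
The vector $m^z\Psi$ is nonzero, since $\Gamma_{ik}\ge0$ and $\Gamma_{ii}>0$. Let $\Delta$ be the lowest excitation energy present in it. We show that $\Delta$ is the gap of the sector. In this step only, constants may depend on everything except $\tau$.

The nonnegative numbers $\langle Z_\alpha e^{-\tau\hat H}Z_{\alpha'}\rangle$ sum to $4\langle m^ze^{-\tau\hat H}m^z\rangle$, so each is $O(e^{-\Delta\tau})$. Put
\[
\Psi(y)=e^{y_1\cdot Z}e^{-\hat H}\cdots e^{-\hat H}e^{y_q\cdot Z}\Psi,\qquad
f(y,y')=\ln\big[\Psi(y)^Te^{-\tau\hat H}\Psi(y')\big].
\]
The function $f$ is analytic and bounded on a polydisc about $0$ that does not depend on $\tau$.

We use a classical coefficient bound. Suppose $v(s)=\sum_{n\ge1}v_ns^n$ is analytic for $|s|\le\varrho$ and $\re v\,\re s\ge0$. Then $v_1$ is real and $v_2$ is imaginary. Integrating $\re v(\varrho e^{i\theta})$ against $2\cos\theta\pm\sin2\theta$ gives $\varrho|v_2|\le2v_1$.

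Let $(y,y')$ be purely imaginary and small, and let $\partial_a,\partial'_b$ denote derivatives in components of $y,y'$. By Step 1, the bound applies to $v(s)=\partial_af(y,y'+se)-\partial_af(y,y')$ for $e=e_b$, $e_{b'}$ and $e_b+e_{b'}$. It yields
\[
\partial_a\partial_b'f\ge0,\qquad
|\partial_a\partial_b'\partial_{b'}'f|\le C(\partial_a\partial_b'f+\partial_a\partial_{b'}'f).
\]
The same holds with $y$ and $y'$ exchanged. So $\mu=\sum_{a,b}\partial_a\partial'_bf$ obeys $|\nabla\mu|\le C\mu$ in an imaginary neighborhood of $0$. As $\mu(0)=O(e^{-\Delta\tau})$, Gronwall's inequality gives the same bound throughout the neighborhood. Integrating, $f(y,y')-f(y,0)-f(0,y')=O(e^{-\Delta\tau})$, that is,
\[
\Psi(y)^T\big(e^{-\tau\hat H}-|\Psi\rangle\langle\Psi|\big)\Psi(y')=O(e^{-\Delta\tau}).
\]
By analyticity, the vectors $\Psi(y)$ with small imaginary $y$ span the same space as those with arbitrary $y$. Their span over all $q$ is invariant under $H$ and under all diagonal operators. It is the whole sector, because hopping connects all its configurations. So no excitation in the sector lies below $\Delta$.

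\emph{4. A commutator identity.}---
We adapt the Yangian generator of Uglov and Korepin \cite{Uglov} to unequal hoppings:
\[
Q=\sum_{j=1}^Lt_jI_j+U\sum_{1\le i<k\le L}(\mathbf S_i\times\mathbf S_k)^z .
\]
One-particle matrix algebra gives
\[
i[K_j,I_j]=-2(S_j^z-S_{j+1}^z),\qquad
[K_j,I_{j+1}]+[K_{j+1},I_j]=0,\qquad i[K_j,S_{j+1}^z]=-I_j .
\]
We also have
\[
i[K_j,(\mathbf S_j\times\mathbf S_{j+1})^z]=i[V_j+V_{j+1},I_j].
\]
To check this, call the two sites $1,2$ and put $|ab\rangle=c_{a\up}^\dagger c_{b\dn}^\dagger|0\rangle$. Both sides vanish outside the span of these four states. There, both equal $-|\mathsf d\rangle\langle\mathsf t|-|\mathsf t\rangle\langle\mathsf d|$, with $\mathsf d=(|11\rangle+|22\rangle)/\sqrt2$ and $\mathsf t=(|12\rangle-|21\rangle)/\sqrt2$.

The $V_j$ commute with all spins, and $K_j$ commutes with $\mathbf S_j+\mathbf S_{j+1}$. So the terms of $[H,Q]$ proportional to $U$ cancel on each bond $j<L$. For the bond $L$, move site $1$ to the end of the ordering. On singlets, the original double sum equals the reordered one minus $2iS_1^z$. We obtain
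\begin{equation}\label{ward}
i\hat HQ\Psi=2\sum_j(t_j^2-t_{j-1}^2)S_j^z\Psi-2iUt_LI_L\Psi .
\end{equation}

By \eqref{alt}, the numbers $\varepsilon_j(t_j^2-t_{j-1}^2)$ have a common sign and modulus at least $\kappa^2$. Pair \eqref{ward} with any $\Phi$ of Step 2. If $t_L\ne0$, choose the origin of the ring so that $\phi_L+\phi_1\le\frac2L\sum_j\phi_j$. By \eqref{current} and $L\ge4/\kappa^3$, the last term then contributes at most $\kappa^2\sum_j\phi_j$ in modulus. In either case
\begin{equation}\label{key}
\kappa^2\sum_j\phi_j\le|\langle\Phi|\hat HQ|\Psi\rangle| .
\end{equation}

\emph{5. The bound.}---
We may assume $\Delta\le\frac12$. We first recall exponential clustering \cite{HastingsKoma}, keeping track of $\Delta$. Let $x$ be the distance between $i$ and $k$. There is a real measure $\nu$ on $[\Delta,\infty)$, of total variation at most $\frac14$, with $\Gamma_{ik}=\int d\nu$ and $\langle[m_i^z(t),m_k^z]\rangle=-2i\int\sin(\epsilon t)\,d\nu(\epsilon)$. Since
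\[
\frac2\pi\int_0^\infty\sin(\epsilon t)\,e^{-\Delta t^2/2x}\,\frac{dt}t={\rm erf}\big(\epsilon\sqrt{x/2\Delta}\big),
\]
we get
\[
\Gamma_{ik}\le e^{-\Delta x/2}+\int_0^\infty\|[m_i^z(t),m_k^z]\|\,e^{-\Delta t^2/2x}\,\frac{dt}t .
\]
The Lieb-Robinson bound on the commutator is $\min\{1,C(e^{Ct}-1)e^{-x}\}$. Splitting the integral at $t=cx$ gives $\Gamma_{ik}\le Ce^{-c\Delta x}$ for $x\ge1/\Delta$. Hence, with $\xi=C\Delta^{-1}\ln(1/\Delta)$,
\begin{equation}\label{tail}
\sum_{k:\,x>\xi}\sqrt{\Gamma_{ik}}\le1\qquad\text{for every }i.
\end{equation}

Use \eqref{key} first with $\Phi=\hat H^{-1}m_i^z\Psi$, for which $\phi_k=\chi_{ik}:=\langle m_i^z\hat H^{-1}m_k^z\rangle$. The operator $Q$ is Hermitian with imaginary entries, so
\[
\kappa^2\sum_k\chi_{ik}\le\tfrac12|\langle[m_i^z,Q]\rangle|\le1+U\sum_k\Gamma_{ik}\le C\big(1+\sqrt\xi\,\|\Gamma\|\big).
\]
The last step uses \eqref{tail}, and $\|\Gamma\|$ is the operator norm of the matrix $(\Gamma_{ik})$. As $\chi$ is symmetric with nonnegative entries, its largest row sum bounds $\|\chi\|$.

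For a real unit vector $v$, put $m_v=\sum_jv_jm_j^z$. Then $\langle m_v\hat Hm_v\rangle=\frac12\langle[m_v,[H,m_v]]\rangle\le C$, and $\langle m_v^2\rangle^2\le\langle m_v\hat Hm_v\rangle\langle m_v\hat H^{-1}m_v\rangle$. Thus $\|\Gamma\|^2\le C\|\chi\|\le C(1+\sqrt\xi\,\|\Gamma\|)$, which gives $\|\Gamma\|\le C\sqrt\xi$.

Finally take $\Phi\propto\lim_{\tau\to\infty}e^{-\tau(\hat H-\Delta)}m^z\Psi$, normalized by $\sum_j\phi_j=1$. Then $\hat H\Phi=\Delta\Phi$, and \eqref{key}, \eqref{current} and \eqref{three} give
\[
\kappa^2\le2\Delta\Big(1+U\sum_{i,k}\sqrt{\phi_i\phi_k\Gamma_{ik}}\Big).
\]
Pairs with $x>\xi$ contribute at most $1$ to the sum, by \eqref{tail}. By the Cauchy-Schwarz inequality, the others contribute at most
\[
\Big(\sum_{x\le\xi}\sqrt{\phi_i\phi_k}\Big)^{1/2}\Big(\sum_{i,k}\sqrt{\phi_i\phi_k}\,\Gamma_{ik}\Big)^{1/2}
\le\sqrt{(2\xi+1)\|\Gamma\|}\le C\xi^{3/4}.
\]
Therefore $\kappa^2\le C\Delta^{1/4}[\ln(1/\Delta)]^{3/4}$. The right side tends to zero with $\Delta$, so $\Delta\ge\Delta_0(\kappa)>0$. \qed

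\end{document}
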